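\documentclass[english]{smfart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{pretheorem}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[exact order in an inverse problem]{Exact order of approximation of a potential from its negative spectrum and application to a question of Henkin and Novikova}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Dirichlet operator $-d^2/dx^2-\omega^2Q$ on the half-line, where $Q>0$ lies in a ball of the H\"older space $C^l$. We ask how well $Q$ can be reconstructed from the negative eigenvalues and their characteristic values when $\omega$ is large. We find the exact order of the best uniform error on a bounded interval, among all methods and for every $l>0$. It is $\omega^{-l}$ for $l\geq 1/2$ and $\omega^{-2l^2}$ for $l<1/2$. For the primitive of $Q$ it is $\omega^{-\min(l+1,2l)}$.

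This answers a question of Henkin and Novikova for H\"older classes. Below the threshold $l=1/2$ the error is larger than a count of parameters predicts, because fast oscillations of the potential displace what is seen behind them.
\end{abstract}

\begin{altabstract}
Nous d\'eterminons l'ordre exact de l'erreur avec laquelle les valeurs propres n\'egatives et les valeurs caract\'eristiques de $-d^2/dx^2-\omega^2Q$ permettent de retrouver un potentiel $Q>0$ de classe $C^l$. Cet ordre est $\omega^{-l}$ si $l\geq1/2$ et $\omega^{-2l^2}$ si $l<1/2$. Pour la primitive de $Q$, il est $\omega^{-\min(l+1,2l)}$.
\end{altabstract}

\maketitle

\tableofcontents

\section{Introduction}

We study how much of a potential can be seen in its bound states. Let $Q$ be a positive function on $\R^+=[0,\infty)$ which decays at infinity, and let $\omega$ be a large parameter. With the Dirichlet condition at $0$, the operator
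$$-\frac{d^2}{dx^2}-\omega^2Q$$
has $O(\omega)$ negative eigenvalues $-\xi_j^2$. If $\phi_j$ is the corresponding real eigenfunction of norm one, the number $C_j=\phi_j'(0)^2$ is its characteristic value, or norming constant. We write $S_\omega(Q)$ for the list of the pairs $(\xi_j,C_j)$. The full spectral measure determines $Q$ (cf.~\cite{gelfand,marchenko}), but $S_\omega(Q)$ is only its restriction to the negative half-axis. The problem of approximating $Q$ from this list comes from seismology and from the work of Lax and Levermore~\cite{lax} on the Korteweg--de Vries equation.

For $l=m+\alpha$, with $m\in\mathbb N$ and $0<\alpha\leq1$, let $\|Q\|_{C^l}$ be the largest of the uniform norms of $Q,\dots,Q^{(m)}$ and of the $\alpha$-H\"older constant of $Q^{(m)}$. We fix $M$ and $X$ and put
$$\cQ_l=\left\{Q:\ \|Q\|_{C^l(\R^+)}\leq M,\ \ M^{-1}\leq(1+x)^3Q(x)\leq M\right\}.$$
The best possible error of reconstruction is
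$$D_\omega(\cQ_l)=\inf_{\Phi}\ \sup_{Q\in\cQ_l}\ \|Q-\Phi(S_\omega(Q))\|_{C[0,X]},$$
where $\Phi$ runs over all maps with values in $C[0,X]$. We define $D_\omega(\int\cQ_l)$ in the same way, with the primitive $x\mapsto\int_0^xQ$ as the function to be approximated.

\bigskip

The known positive results are due to Henkin and Novikova~\cite{henkin} (see also~\cite{gonchar}); we quote them as they are reported in~\cite{irigoyen1,irigoyen2}. If $Q$ has $m+1$ integrable derivatives, they build from $S_\omega(Q)$ and the derivatives of $Q$ at $0$ an approximation with uniform error
$$O(\omega^{-m}).$$
If $Q$ has two derivatives, a determinant of Gelfand--Levitan type gives its primitive with error $O(\omega^{-1/2}\ln\omega)$. They raised the question of the best possible rate (\cite{henkin}, p.~22).

The known negative results are due to Irigoyen~\cite{irigoyen1,irigoyen2}, whose work is our starting point. He extended Vitushkin's theorem on polynomial families to analytic families. He deduced that formulas which are analytic in the data, and obey certain growth conditions, have an error at least of order
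$$(\omega\ln\omega)^{-(m+1)},$$
and at least of order $(\omega\ln\omega)^{-3}$ for the primitive when $m=1$. In~\cite{irigoyen2} he suggested that the formulas above might in fact reach the orders $\omega^{-(m+1)}$ and $\omega^{-3}$.

Sharp rates are also studied for a fixed potential on a finite interval, when the first $N$ eigenvalues are known (cf.~\cite{savchuk}). There the missing data are close to those of the free operator. This is not so here, since the potential is as large as the known part of the spectrum.

\bigskip

Our main result gives the exact order for every regularity.

\begin{pretheorem}\label{main}
Let $l>0$, $X\geq1$ and $M\geq M_0(l)$. As $\omega\to\infty$,
$$D_\omega(\cQ_l)\asymp
\begin{cases}\omega^{-l}&\text{if }l\geq\frac12,\\[2pt] \omega^{-2l^2}&\text{if }l<\frac12,\end{cases}
\qquad\quad
D_\omega\Big(\int\cQ_l\Big)\asymp
\begin{cases}\omega^{-l-1}&\text{if }l\geq1,\\[2pt] \omega^{-2l}&\text{if }l<1.\end{cases}$$
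\end{pretheorem}

For $m+1$ bounded derivatives the optimal order is therefore $\omega^{-(m+1)}$, and for two bounded derivatives the primitive is determined to order $\omega^{-3}$. No monotonicity is assumed, and the derivatives of $Q$ at $0$ need not be given.

For $l<1/2$ the answer is not the one suggested by approximation theory: the $O(\omega)$ spectral data are worth less than $\omega$ values of $Q$ on a grid. The reason is the following. An oscillation of amplitude $\omega^{-l}$, somewhat faster than the bound states, reflects none of them, but it changes their phases as would a change of length by $\omega^{-2l}$. Whatever lies behind it is then seen at a wrong depth. A translation by $\omega^{-2l}$ changes a function of class $C^l$ by $\omega^{-2l^2}$, which exceeds $\omega^{-l}$ exactly when $l<1/2$.

\bigskip

Part~\ref{positive} contains the positive result, in a local form: nothing but boundedness is required of the potentials a little beyond $X$. From the solutions of two equations with the same data we form a function which is holomorphic across the negative axis. A maximum principle then bounds the difference of the two phases. For $l\geq1/2$ we conclude by a contour integral. For $l<1/2$ we study the operator which carries the bound states of one potential to those of the other.

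Part~\ref{negative} contains the negative result. The orders $\omega^{-l}$ and $\omega^{-l-1}$ come from Borsuk's theorem, used as in~\cite{devore}. For the other two orders we construct the displacement described above, with exactly equal data.

In part~\ref{application} we deduce Theorem~\ref{main}, and we show that the optimal order is reached by a formula which is polynomial in the data. We do not obtain this formula in closed form. Part~\ref{other} lists what remains open.

Several tools are borrowed. Lemma~\ref{levinson} is a simple case of the Levinson--Sj\"oberg theorem (cf.~\cite{domar}). The quadratic error in the phase is the mechanism behind the results of Deift and Killip~\cite{deiftkillip} and Denisov~\cite{denisov}. The construction uses inverse scattering~\cite{deifttrubowitz,marchenko}, the expansion of Gelfand and Dikii~\cite{dikii}, and vector fields of the kind studied by P\"oschel and Trubowitz~\cite{poschel}.

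\section{Positive result}\label{positive}

\subsection{Statement and some reminders}

\begin{theorem}\label{upper}
Let $l>0$, $M\geq1$ and $0<X<X'$. Let $Q_1,Q_2$ be real measurable functions such that
$$|Q_i|\leq M\text{ on }\R^+,\qquad Q_i\geq1/M\text{ on }[0,X'],\qquad\|Q_i\|_{C^l[0,X']}\leq M.$$
Let $\omega\geq1$, and suppose that the Dirichlet spectral measures of the two operators $-d^2/dx^2-\omega^2Q_i$ coincide on $(-\infty,0)$. Then, for $0\leq x\leq X$,
$$|Q_1(x)-Q_2(x)|\leq C\omega^{-\min(l,2l^2)},\qquad\Big|\int_0^x(Q_1-Q_2)\Big|\leq C\omega^{-\min(l+1,2l)},$$
where $C$ depends only on $l,M,X,X'$.
\end{theorem}

We may assume that $\omega$ is large. Put $h=1/\omega$, $y=\omega x$, $V_i(y)=-Q_i(hy)$ and $H_i=-d^2/dy^2+V_i$. We use the notation
$$\delta=V_1-V_2,\qquad J=[-M,-1/M],\qquad L=\frac Xh,\qquad L_1=\frac{X+X'}{2h},$$
$$\eps=h^{\min(l,1)},\qquad\Lambda=1+\frac{\eps^2}h,\qquad\langle s\rangle=1+|s|.$$
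Thus $\Lambda\leq2$ if $l\geq1/2$, and $\Lambda\asymp h^{2l-1}$ otherwise. We have to prove that
\begin{equation}\label{goal}
|\delta(y)|\leq Ch^{\min(l,2l^2)},\qquad\Big|\int_0^y\delta\Big|\leq Ch^{\min(l,2l-1)}\qquad(y\leq L).
\end{equation}
Regularity on $[0,X']$ and boundedness beyond give
\begin{equation}\label{modulus}
|V_i(s)-V_i(y)|\leq C\eps\langle s-y\rangle\qquad(y\leq L_1,\ s\geq0).
\end{equation}

For non-real $z$, let $\varphi_i$ and $\theta_i$ be the solutions of $-u''+V_iu=zu$ with Cauchy data $(0,1)$ and $(1,0)$ at $0$. Let $\psi_i$ be the square integrable solution with $\psi_i(0)=1$. From now on the letter $m$ denotes Weyl functions. We put
$$m_i=\frac{\psi_i'}{\psi_i},\qquad n_i=\frac{\varphi_i'}{\varphi_i},\qquad G_i=\varphi_i\psi_i=\frac1{n_i-m_i},\qquad k_i=\sqrt{z-V_i(y)},$$
with the principal square root. We have $\psi_i=\theta_i+m_i(0,z)\varphi_i$, and the spectral measure $\rho_i$ is the measure in the Herglotz representation of $m_i(0,\cdot)$. Differentiating the Wronskians gives
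\begin{equation}\label{wronskian}
(m_1-m_2)(y)=-\int_y^\infty\delta(s)\frac{(\psi_1\psi_2)(s)}{(\psi_1\psi_2)(y)}\,ds,\qquad
(n_1-n_2)(y)=\int_0^y\delta(s)\frac{(\varphi_1\varphi_2)(s)}{(\varphi_1\varphi_2)(y)}\,ds.
\end{equation}

Estimates are written for $\eta=\Im z>0$ and pass to the lower half-plane by conjugation. The notation $f=\cO(\beta)$ means that
$$|f|\leq C\beta\,\eta^{-C}$$
when $z$ stays in a bounded set. The constant may depend on this set, but not on $h$, on the points $y,s$, or on the potentials. For instance $e^{-c\eta s}=\cO(\langle s\rangle^{-N})$ for $s\geq0$ and every $N$. Also $1/\Im k_i=\cO(1)$.

\begin{lemma}\label{weyl}
The following holds for each of the two potentials.

\emph{(i)} We have $m,G=\cO(1)$, and $\psi(s)/\psi(y)=\cO(e^{-c\eta(s-y)})$ for $s\geq y$. If $y\geq1$, then $n(y),1/G(y)=\cO(1)$, and $\varphi(s)/\varphi(y)=\cO(e^{-c\eta(y-s)})$ for $s\leq y$.

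\emph{(ii)} For $y\leq L_1$,
\begin{align*}
m(s)&=ik(y)+\cO(\eps\langle s-y\rangle)&&(s\geq0),\\
n(s)&=-ik(y)+\cO(\eps\langle s-y\rangle+1/s)&&(s\geq1),\\
G(y)&=\frac i{2k(y)}+\cO(\eps+1/y)&&(y\geq1).
\end{align*}

\emph{(iii)} For $y\leq L_1$, we have $\int_0^ym=i\int_0^yk+\cO(\Lambda)$.
\end{lemma}

\begin{proof}
On an interval of length one, the size of the vector $(u,u')$ of a solution is comparable at every point to the $L^2$ norm of $u$. With $I(y)=\int_y^\infty|\psi|^2$, Green's formula therefore gives
$$c\eta(|\psi|^2+|\psi'|^2)\leq\eta I=\Im(\psi'\overline\psi)\leq|\psi|^2+|\psi'|^2.$$
Hence $\Im m\geq c\eta(1+|m|^2)$ and $I(y)-I(y+1)\geq c\eta I(y)$. This proves the assertions on $m$ and $\psi$. Those on $n$ and $\varphi$ follow in the same way from $\eta\int_0^y|\varphi|^2=-\Im(\varphi'\overline\varphi)$. Since $\Im n<0$, we also have $|G|\leq1/\Im m$. This proves (i).

For (ii), apply the first formula in \eqref{wronskian}, at the point $s$, to $V$ and to the constant potential $V(y)$. Then use (i) and \eqref{modulus}. For $n$, compare $\varphi$ in the same way with $e^{-ik(y)s}$. The only new term comes from the Wronskian at $0$, and it is $\cO(e^{-c\eta s})=\cO(1/s)$. The formula for $G$ follows.

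For (iii), put $\widetilde V(y)=\int_y^{y+1}V$ and $\widetilde k=\sqrt{z-\widetilde V}$. On $[0,L_1]$ we have $|\widetilde V-V|+|\widetilde V'|\leq C\eps$, so $w=m-i\widetilde k=\cO(\eps)$. The Riccati equation $m'=V-z-m^2$ becomes
$$w=\frac{V-\widetilde V}{2i\widetilde k}-\frac{\widetilde k'}{2\widetilde k}-\frac{w'+w^2}{2i\widetilde k}.$$
On the other hand $ik=i\widetilde k+(V-\widetilde V)/(2i\widetilde k)+\cO(\eps^2)$. Therefore
$$m-ik=-\Big(\frac12\log\widetilde k+\frac w{2i\widetilde k}\Big)'+\cO(\eps^2),$$
and it remains to integrate.
\end{proof}

The next two lemmas remove the negative powers of $\eta$.

\begin{lemma}\label{levinson}
Let $u$ be subharmonic near the closed disc of center $z_0$ and radius $\varrho$. Suppose that $u\leq B_0+B|\Im z|^{-N}$ in this disc, with $B,N>0$. Then $u(z_0)\leq B_0+C_NB\varrho^{-N}$.
\end{lemma}

\begin{proof}
We may assume $B_0=0$ and $u\geq0$. Let $d(z)$ be the distance to the boundary circle. Let $\mu$ be the maximum of $ud^N$, which we may suppose positive. It is attained at a point $z_1$; put $d_1=d(z_1)$. In the disc $|z-z_1|\leq d_1/2$ we have $u\leq2^N\mu d_1^{-N}$. The part of this disc where $|\Im z|\leq\gamma d_1$ has relative area at most $3\gamma$, and on the rest $u\leq B(\gamma d_1)^{-N}$. The mean value inequality gives $\mu\leq3\gamma2^N\mu+B\gamma^{-N}$. Take $\gamma=2^{-N}/6$.
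\end{proof}

\begin{lemma}\label{split}
Let $f$ be holomorphic in $\C\setminus\R^+$. Let $g$ be holomorphic in $\C\setminus J$, with $g(z)=g_\infty/z+O(z^{-2})$ at infinity. Suppose that both commute with conjugation, and that $f-g=\cO(\beta)$ on compact subsets of $\C\setminus(J\cup\R^+)$. Then $|g_\infty|\leq C\beta$, and $|f|\leq C\beta$ on compact subsets of $\C\setminus\R^+$.
\end{lemma}

\begin{proof}
Take a Jordan curve in $\C\setminus\R^+$ which surrounds $J$ and the given compact set. By Lemma~\ref{levinson}, $|f-g|\leq C\beta$ on this curve. Moreover
$$2\pi i\,g_\infty=\oint(g-f)\,d\zeta,\qquad2\pi i\,f(z)=\oint\frac{(f-g)(\zeta)}{\zeta-z}\,d\zeta.\qedhere$$
\end{proof}

\subsection{An estimate of the phase}

Since $\rho_1=\rho_2$ on $(-\infty,0)$, the function $m_1(0,z)-m_2(0,z)$ is holomorphic in $\C\setminus\R^+$. So is
$$\varphi_1(y)\psi_2(s)-\psi_1(y)\varphi_2(s)=\varphi_1(y)\theta_2(s)-\theta_1(y)\varphi_2(s)+(m_2-m_1)(0,z)\,\varphi_1(y)\varphi_2(s),$$
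together with its first derivatives in $y$ and $s$. Put
$$p=\varphi_1\psi_2,\qquad q=\psi_1\varphi_2,\qquad r=p-q,$$
all taken at the point $y$. Restricting to $s=y$, we see that $r$ and the two functions
\begin{equation}\label{rT}
r'=p(n_1+m_2)-q(m_1+n_2),\qquad T=p(n_1-m_2)+q(n_2-m_1)
\end{equation}
are holomorphic in $\C\setminus\R^+$. We also put
$$\Theta=\int_0^y(m_2-m_1),\qquad F=\int_0^y(k_2-k_1),$$
so that $p=G_1e^{\Theta}$ and $q=G_2e^{-\Theta}$.

\begin{proposition}\label{phase}
For $y\leq L_1$ we have $|\int_0^y\delta|\leq C\Lambda$. On compact subsets of $\C\setminus\R^+$,
$$|r|\leq e^{C\Lambda},\qquad p,q=\cO(e^{C\Lambda}).$$
On compact subsets of $\C\setminus(J\cup\R^+)$, we have $|\Im F|\leq C\Lambda$.
\end{proposition}

\begin{proof}
Let $u=\log^+|r|$ and $v=|\Im F|$. The function $u$ is subharmonic in $\C\setminus\R^+$. The function $F$ is holomorphic outside $(-\infty,-1/M]$ and real on $(-1/M,\infty)$. It changes sign across $(-\infty,-M)$, where its boundary values are imaginary. Hence $v$ is subharmonic and $F^2$ is holomorphic in $\C\setminus J$. At infinity,
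\begin{equation}\label{Finf}
F=\frac1{2\sqrt z}\int_0^y\delta+O(|z|^{-3/2}).
\end{equation}

Lemma~\ref{weyl} gives $\Theta=iF+\cO(\Lambda)$, and so
\begin{equation}\label{uv}
u\leq v+\cO(\Lambda).
\end{equation}
Since $pq=G_1G_2$, we have
\begin{equation}\label{pq}
\max(|p|,|q|)\leq|r|+|G_1G_2|^{1/2}.
\end{equation}
If $y\geq1$, then $1/G_i=\cO(1)$, and we obtain the reverse inequality
\begin{equation}\label{vu}
v\leq u+\cO(\Lambda).
\end{equation}

Let $\Gamma$ be the circle with diameter $[-M-1,-1/(2M)]$, and let $A=\max_\Gamma|F|$. The maximum principle for $F^2$ gives $|F|\leq CA\langle z\rangle^{-1/2}$ outside $\Gamma$. Since $F$ is real on the real axis to the right of $\Gamma$, Cauchy's estimate gives $v\leq CA|\Im z|$ for $\Re z\geq-1/(4M)$.

For small $t>0$ consider the domain
$$\Omega_t=\{z:\ |z|<1/t,\ \operatorname{dist}(z,\R^+)>t\}.$$
The two bounds show that $v\leq CA\sqrt t$ within distance $t/2$ of $\partial\Omega_t$, with $C$ independent of $t$. By \eqref{uv}, Lemma~\ref{levinson} and the maximum principle,
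\begin{equation}\label{ubound}
u\leq CA\sqrt t+C_t\Lambda\quad\text{in }\Omega_t.
\end{equation}

Suppose that $y\geq1$. By \eqref{vu} and Lemma~\ref{levinson}, the function $v$ satisfies a bound of the same form in a fixed neighborhood of $\Gamma$. The gradient estimate for harmonic functions then bounds $\partial_zF$ on the upper half of $\Gamma$. At its endpoint $-M-1$ we have $|F|=v$. Integrating along $\Gamma$ gives
$$A\leq CA\sqrt t+C_t\Lambda,$$
again with $C$ independent of $t$. Fixing $t$ small enough, we get $A\leq C\Lambda$. If $y\leq1$, this bound and the bound on $\Im F$ are trivial.

The first assertion now follows from \eqref{Finf}. The second follows from \eqref{ubound} and \eqref{pq}, and the last from \eqref{vu} and Lemma~\ref{levinson}.
\end{proof}

In particular the second inequality of \eqref{goal} is proved for $l\leq1/2$.

\subsection{Proof of the theorem for $l\geq1/2$}

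Here $\Lambda\leq2$, and $z$ stays in a compact subset of $\C\setminus(J\cup\R^+)$. By Proposition~\ref{phase}, for $1\leq y\leq L_1$,
\begin{equation}\label{bounded}
p,\ q,\ r,\ T,\ e^{\pm\Theta},\ e^{\pm iF}=\cO(1).
\end{equation}
We measure the size and the oscillation of $\delta$ by
$$d(y)=\sup_{s\geq0}\frac{|\delta(s)|}{(1+(s-y)_+)^l},\qquad\osc(y)=\int_0^\infty\frac{|\delta(s)-\delta(y)|}{\langle s-y\rangle^{l+2}}\,ds.$$

\begin{lemma}\label{linear}
For $1\leq y\leq L_1$, we have $|r|+|\int_0^y\delta|\leq Cd(y)(1+\eps y)$.
\end{lemma}

\begin{proof}
Write $d=d(y)$ and $\beta=d(1+\eps y)$. By \eqref{wronskian}, the difference $D=m_1-m_2$ is $\cO(d)$ on $[0,y]$. The same bound holds for $n_1-n_2$ at $y$, hence for $G_1-G_2$ at $y$.

Let $\kappa=i(\widetilde k_1+\widetilde k_2)$, with $\widetilde k_i$ as in the proof of Lemma~\ref{weyl}. Then $m_1+m_2-\kappa$ and $\kappa'$ are $\cO(\eps)$, and $1/\kappa=\cO(1)$. We have $D'=\delta-(m_1+m_2)D$ and $\delta=k_2^2-k_1^2$. Therefore, on $[0,y]$,
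$$D=i(k_1-k_2)-(D/\kappa)'+\cO(\eps d).$$
Integration gives $\Theta=iF+\cO(\beta)$. Using \eqref{bounded} we deduce
$$r=G_1e^\Theta-G_2e^{-\Theta}=2iG_1\sin F+\cO(\beta).$$
Now $\sin F=\cO(yd)$ and $G_1=i/(2k_1)+\cO(\eps+1/y)$, so
$$r=-\frac{\sin F}{k_1}+\cO(\beta).$$
Both $F$ and $k_1$ change sign across $(-\infty,-M)$. Hence $\sin F/k_1$ is holomorphic in $\C\setminus J$. By \eqref{Finf} it equals $\frac1{2z}\int_0^y\delta+O(z^{-2})$ at infinity. We conclude by Lemma~\ref{split}.
\end{proof}

\begin{lemma}\label{local}
For $1\leq y\leq L_1$,
$$|\delta(y)|\leq C\big(\osc(y)+h^l+(\eps+1/y)\,d(y)\big).$$
\end{lemma}

\begin{proof}
Call $\cE$ the expression in parentheses. We first show that, at the point $y$,
\begin{equation}\label{diff}
m_1-m_2=i(k_1-k_2)+\cO(\cE),\qquad n_1-n_2=-i(k_1-k_2)+\cO(\cE).
\end{equation}
Replacing $\delta(s)$ by $\delta(y)$ in \eqref{wronskian} costs $\cO(\osc(y))$. The weight $w$ in the first integral satisfies $w'=(m_1+m_2)w$ and $w(y)=1$. Integrating this equation and using Lemma~\ref{weyl}, we get
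$$i(k_1+k_2)(y)\int_y^\infty w=-1+\cO(\eps).$$
This gives the first formula. The weight $w$ in the second integral satisfies $w'=(n_1+n_2)w$ on $[1,y]$, and it is $\cO(1/y)$ on $[0,1]$. Since $1/s\leq\langle y-s\rangle/y$ on $[1,y]$, we get
$$-i(k_1+k_2)(y)\int_0^yw=1+\cO(\eps+1/y).$$
This gives the second formula.

Next, $(\eps+1/y)r=\cO(\cE)$. For the term $r/y$ this follows from Lemma~\ref{linear}. For the term $\eps r$, use \eqref{bounded} if $l\leq1$, since then $\eps=h^l$. If $l>1$, use Lemma~\ref{linear} and $\eps y\leq C$.

The function $\beta=\frac12(m_1+n_1+m_2+n_2)$ is $\cO(\eps+1/y)$. From \eqref{rT} and \eqref{diff},
\begin{align*}
r'&=\beta r+\tfrac12(p+q)\big((n_1-n_2)-(m_1-m_2)\big)=-i(p+q)(k_1-k_2)+\cO(\cE),\\
T&=-i(p+q)(k_1+k_2)+\cO(\eps+1/y).
\end{align*}
Since $k_1-k_2=\cO(d(y))$, the product is $Tr'=(p+q)^2\delta(y)+\cO(\cE)$. Moreover
$$(p+q)^2=r^2+4G_1G_2=r^2-\frac1{k_1k_2}+\cO(\eps+1/y).$$
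We arrive at
$$\delta(y)r^2-Tr'=\frac{\delta(y)}{k_1k_2}+\cO(\cE).$$
The left side is holomorphic in $\C\setminus\R^+$. The function $1/(k_1k_2)$ is holomorphic in $\C\setminus J$ and behaves like $1/z$ at infinity. Lemma~\ref{split} gives $|\delta(y)|\leq C\cE$.
\end{proof}

We now prove that $d(L)\leq Ch^l$. Suppose that $d(L)/h^l\to\infty$ along a sequence of pairs of potentials; then $h\to0$. Choose $y_0$ such that
$$a=|\delta(y_0)|\geq\tfrac12d(L)(1+(y_0-L)_+)^l.$$
Then $a/h^l\to\infty$. Since $a\leq2M$, we also have $y_0\leq L+o(1/h)$. With $y_0'=\max(y_0,L)$,
\begin{equation}\label{growth}
|\delta(s)|\leq2a\,(1+(s-y_0')_+)^l\qquad(s\geq0).
\end{equation}

The functions $\delta(y_0+\cdot)/a$ are locally bounded. On the interval where $\delta$ is regular, the H\"older constant of their derivative of highest order is $O(h^l/a)$, which tends to $0$. A subsequence therefore converges locally uniformly to a polynomial. By \eqref{growth} the functions are bounded by $2$ on intervals which contain $0$ and have length at least $L$. So the polynomial is bounded on a half-line, and it is the constant $\pm1$.

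Fix $K\geq1$ and put $y=y_0+K$. Then $|\delta(y)|/a\to1$. By \eqref{growth} and dominated convergence, $\osc(y)/a\to0$. For small $h$ we also have $d(y)\leq2^{l+1}a$. To see this, use the uniform convergence on $[y_0,y_0+2K]$, and \eqref{growth} elsewhere. Lemma~\ref{local} now gives $1\leq2^{l+1}C/K$ in the limit, which is false for large $K$.

Thus $d(y)\leq d(L)\leq Ch^l$ for $y\leq L$. This is the first inequality of \eqref{goal}. By Lemma~\ref{linear}, or trivially if $y\leq1$, we get $|\int_0^y\delta|\leq Ch^l(1+\eps/h)$. This is the second one.\qed

\subsection{Proof of the theorem for $l<1/2$}

It remains to show that $|\delta|\leq C(h\Lambda)^l$ on $[0,L]$. The phase is no longer bounded, so we cannot linearize.

Let $\chi$ be a smooth function with values in $[0,1]$, equal to $1$ on $[-M,-1/(2M)]$ and supported in $[-M-1,-1/(4M)]$. Let $\rho$ be the common restriction of $\rho_1,\rho_2$ to $(-\infty,0)$. Consider the operator $U$ with kernel
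$$U(y,s)=\int\chi(\lambda)\,\varphi_1(y,\lambda)\,\varphi_2(s,\lambda)\,d\rho(\lambda).$$
The eigenfunction expansions of $H_1$ and $H_2$ are unitary. Hence
\begin{equation}\label{intertwine}
\|Uf\|=\|\chi(H_2)f\|\leq\|f\|,\qquad H_1U=UH_2.
\end{equation}
The equations for $\varphi_1$ and $\varphi_2$ give
\begin{equation}\label{wave}
(\partial_y^2-\partial_s^2)U=(V_1(y)-V_2(s))\,U.
\end{equation}

\begin{lemma}\label{kernel}
One can choose $\chi$, depending on $h$, so that
$$|U(y,s)|\leq e^{-\Lambda}\Big(\frac{C_1\Lambda}{|y-s|}\Big)^2$$
whenever $\min(y,s)\leq L_1$ and $|y-s|\geq C_1\Lambda$.
\end{lemma}

\begin{proof}
By symmetry suppose $y\leq s$. Proposition~\ref{phase} and Lemma~\ref{weyl} give, for some fixed integer $N$,
$$|\varphi_1(y,z)\psi_2(s,z)|\leq e^{C\Lambda}\eta^{-N}e^{-c\eta(s-y)}$$
when $-M-1\leq\Re z\leq-1/(4M)$ and $0<\eta\leq1$.

Let $j=\lceil\Lambda\rceil+2$ and $\nu=j+N$. Convolving an indicator function with $\nu+1$ mollifiers of width $c/\nu$, we obtain $\chi$ with $|\chi^{(\mu)}|\leq(C\nu)^\mu$ for $\mu\leq\nu+1$. Its extension
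$$\widetilde\chi(\lambda+i\eta)=\sum_{\mu\leq\nu}\chi^{(\mu)}(\lambda)\frac{(i\eta)^\mu}{\mu!}$$
satisfies $|\widetilde\chi|\leq C^\nu$ and $|\overline\partial\widetilde\chi|\leq C^\nu\eta^\nu$ for $0\leq\eta\leq1$.

The function $\varphi_1(y,z)\psi_2(s,z)$ is the sum of a real entire function and of $m_2(0,z)\varphi_1(y,z)\varphi_2(s,z)$. Apply the Stieltjes inversion formula, then Stokes' formula in the strip $0<\eta<1$, as in~\cite{helffer}. This bounds $|U(y,s)|$ by the integral of $|\overline\partial\widetilde\chi\,\varphi_1\psi_2|$ over the strip plus the integral of $|\widetilde\chi\,\varphi_1\psi_2|$ over the line $\eta=1$, up to a constant. Hence
$$|U(y,s)|\leq C^\nu e^{C\Lambda}\sup_{0<\eta\leq1}\eta^je^{-c\eta(s-y)}\leq\Big(\frac{C'\Lambda}{s-y}\Big)^j.$$
Take $C_1=eC'$.
\end{proof}

Suppose that the desired bound fails. Exchanging the potentials if necessary, we find a sequence of pairs, with $h\to0$, and points $y_0\leq L$ such that
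$$a=\delta(y_0)>0,\qquad a/(h\Lambda)^l\to\infty.$$
Choose lengths $\ell$ with $\ell/\Lambda\to\infty$ and $(h\ell)^l=o(a)$. We pass unitarily to the variable $t=(y-y_0)/\ell-3$ and keep the notation $U,V_i,H_i$. Thus $H_i=-\ell^{-2}\partial_t^2+V_i$. With $b=V_2|_{y=y_0}$, on the interval $I=[-3,3]$ we have
$$V_2=b+o(a),\qquad V_1=b+a+o(a).$$
Since $\Lambda\geq h^{2l-1}$, the factor $e^{-\Lambda}$ is $O(h^\infty)$, that is, smaller than every power of $h$. Note that $a\geq h$.

Fix a real $f\in C_c^\infty(-1,1)$ of norm one, and let $g=Uf$. We have
$$\|(H_2-b)f\|\leq C\ell^{-2}+o(a)\longrightarrow0.$$
On the spectrum of $H_2$ we have $1-\chi(\lambda)\leq2M|\lambda-b|$. Hence $\|g\|\to1$ by \eqref{intertwine}. By Lemma~\ref{kernel}, the norm of $g$ outside $[-2,2]$ is $O(h^\infty)$. Using \eqref{intertwine} again,
$$\ell^{-2}\|g'\|^2+a(1+o(1))=\langle(H_1-b)g,g\rangle\leq C\ell^{-2}+o(a).$$
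Therefore $\|g'\|$ is bounded. A subsequence of $g$ converges in $L^2(I)$ to a function of norm one.

Along a further subsequence, the compressions of $U$ to $L^2(I)$ converge weakly to a contraction $U_\infty$, and $U_\infty f\neq0$. By Lemma~\ref{kernel}, $\langle U_\infty f_1,f_2\rangle=0$ when $f_1,f_2$ are supported in disjoint closed intervals. So $U_\infty$ commutes with the indicator functions of intervals. It is therefore multiplication by a bounded function $\gamma$, which does not vanish identically on $(-1,1)$.

Take $\phi,\zeta\in C_c^\infty(-1,1)$, with $\zeta=1$ near $0$, and put
$$\Phi(t,t')=\phi\Big(\frac{t+t'}2\Big)\zeta(t-t').$$
The function $(\partial_t^2-\partial_{t'}^2)\Phi$ vanishes near the diagonal. Testing \eqref{wave} against $\Phi$ and using Lemma~\ref{kernel}, we get
$$\iint U(t,t')\,(V_1(t)-V_2(t'))\,\Phi(t,t')\,dt\,dt'=O(h^\infty).$$
Expand $\Phi$ in a double Fourier series on $I\times I$. Its coefficients are summable, and each term is a product of a function of $t$ and a function of $t'$. Since $\|U\|\leq1$, the left side equals $a\iint U\Phi+o(a)$. The same expansion shows that
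$$\iint U\Phi\longrightarrow\int\gamma(t)\Phi(t,t)\,dt=\int\gamma\phi.$$
Hence $\int\gamma\phi=0$ for every $\phi$. This is a contradiction, and Theorem~\ref{upper} is proved.\qed

\section{Negative result}\label{negative}

\subsection{Statement and the method of Borsuk}

\begin{theorem}\label{lower}
Let $l>0$ and $M\geq M_0(l)$. There is $c>0$ such that, for all large $\omega$, each of the inequalities
$$\max_{0\leq x\leq1}|Q_1(x)-Q_2(x)|\geq c\,\omega^{-\min(l,2l^2)},\qquad\max_{0\leq x\leq1}\Big|\int_0^x(Q_1-Q_2)\Big|\geq c\,\omega^{-\min(l+1,2l)}$$
is satisfied by some pair $Q_1,Q_2\in\cQ_l$ with $S_\omega(Q_1)=S_\omega(Q_2)$.
\end{theorem}

We begin with the orders $\omega^{-l}$ and $\omega^{-l-1}$. Calogero's bound~\cite{calogero} says that a decreasing $Q\geq0$ gives at most $\frac2\pi\omega\int_0^\infty\sqrt Q$ negative eigenvalues. By comparison with $M(1+x)^{-3}$, every element of $\cQ_l$ gives at most $N_\omega=\lceil C\omega\rceil$ of them. Order them by $\xi_1>\xi_2>\cdots$ and put
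\begin{equation}\label{code}
\mathbf s(Q)=\big(\xi_j^2,\ \xi_j^2C_j\big)_{1\leq j\leq N_\omega}\in\R^{2N_\omega},
\end{equation}
where the missing entries are zero. This vector contains the same information as $S_\omega(Q)$.

The map $\mathbf s$ is continuous for the uniform norm. Indeed $\xi_j^2$ is continuous by the min-max principle. The number $C_j$ is continuous where $\xi_j>0$, because the eigenvalue is simple and isolated. It is also bounded for fixed $\omega$, by the $H^2$ estimate of $\phi_j$.

Fix a nonzero $\phi\in C_c^\infty(0,1)$ with integral zero, and let $n=2N_\omega+1$. For $t\in\R^n$ with $\max|t_j|=1$, put
$$Q^t(x)=(1+x)^{-3}+c\,n^{-l}\sum_{j=1}^nt_j\,\phi(nx-j+1).$$
These functions belong to $\cQ_l$ if $c$ is small and $M_0$ is large. By the Borsuk--Ulam theorem, $\mathbf s(Q^t)=\mathbf s(Q^{-t})$ for some $t$. The two functions differ by at least $c'n^{-l}$, and their primitives by at least $c'n^{-l-1}$. This proves the first inequality for $l\geq1/2$ and the second for $l\geq1$.

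\subsection{Construction of a family of potentials}

In the rest of this part $0<l<1$. We use the variable $y=\omega x$ and the potentials $V(y)=-Q(hy)$ as before, and we write $m(z)=m(0,z)$. An integer $K$ will measure the accuracy of the construction. The constants $C,c$, including exponents, depend only on $l$, and $h$ is small in terms of $l$ and $K$. Put
$$\sigma=h^{2l-1},\qquad y_1=\frac1{4h},\qquad a=\begin{cases}h^{2l^2}&\text{if }l<1/2,\\0&\text{if }l\geq1/2.\end{cases}$$

Fix a smooth nondecreasing function $w$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Fix a smooth nonincreasing function $q_0$, equal to $1$ on $(-\infty,1]$ and to $x^{-3}$ on $[2,\infty)$. Our reference potential is
$$W(y)=-\Big(1-a\,w\Big(\frac{y-y_2}\sigma\Big)\Big)\,q_0(h(y-y_*)),\qquad y_2=y_*+\frac1{2h}.$$
It is nondecreasing, with a step of height $a$ and width $\sigma$ at $y_2$.

At $z=0$ we denote by $\psi$ the solution which tends to $1$ at infinity. Changing $y_*$ translates it, and it is a sine function where $W=-1$. We choose $y_*\in[0,\pi]$ so that
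\begin{equation}\label{tuning}
\psi'(0)=0\quad\text{for the potential $W$ at $z=0$.}
\end{equation}

Fix a nonzero $b\in C_c^\infty(2,3)$ with $b\geq0$, and put
$$f(z)=\frac1\pi\int_2^3\frac{b(\kappa)^2\,d\kappa}{\kappa^2-1-z},\qquad\cA=\begin{pmatrix}0&1\\-1-z&0\end{pmatrix}.$$
The transfer matrix of the constant potential $-1$ over a length $s$ is $e^{s\cA}$. We write $z=k^2-1$, and we let $Z$ be the set of $z$ with $|\Re k|\leq5/4$ and $|\Im k|\leq h/2$. For $|\Re k|\leq3/2$ and $|\Im k|\leq h$, we have
\begin{equation}\label{free}
\|e^{(s+s'f(z))\cA}\|\leq C(1+|s|+|s'|)\qquad(s,s'\in\R,\ |s|+|s'|\leq1/h).
\end{equation}
This holds because $k(s+s'f)$ is real for real $k$, so its imaginary part is bounded.

The first lemma gives an oscillating potential which acts on negative energies as an extra length $\tau f(z)$.

\begin{lemma}\label{packets}
There are real functions $P_\tau\in C_c^\infty(0,y_1)$, continuous in $\tau\in[0,\sigma]$, with $P_0=0$, such that
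$$|P_\tau|+|P_\tau'|\leq Ch^l,\qquad\int P_\tau=\frac{2\tau}\pi\int b^2+O(h^\infty).$$
For $z\in Z$, the transfer matrix of $-1+P_\tau$ over $[0,y_1]$ is $e^{(y_1+\tau f(z))\cA}+O(h^\infty)$.
\end{lemma}

\begin{proof}
We use the following case of the inverse scattering theorem on the line (\cite{deifttrubowitz}; \cite{marchenko}, \S3.5). Let $R\in C_c^\infty(\R\setminus\{0\})$ satisfy $R(-k)=\overline{R(k)}$ and $|R|^2=1-e^{-\nu}<1$. Then $R$ is the right reflection coefficient of a real smooth potential $P$ without bound states. Its transmission coefficient $T$ and its integral are given by
$$T(k)=\exp\Big(\frac i{2\pi}\int_\R\frac{\nu(\kappa)\,d\kappa}{\kappa-k-i0}\Big),\qquad\int P=\frac1\pi\int_\R\nu.$$
Its left reflection coefficient is $-\overline RT/\overline T$. Finally $P(y)=-2\partial_yB(y,0)$, where $B$ solves Marchenko's equation
$$B(y,t)+\Omega(2y+t)+\int_0^\infty B(y,t')\,\Omega(2y+t+t')\,dt'=0,\qquad\Omega(y)=\frac1{2\pi}\int_\R R(k)e^{iky}dk.$$
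There is a symmetric equation for the left coefficient.

Let $\ell=h^{-l/2}$ and $n=\lfloor y_1/(40\ell)\rfloor$. We take
$$\nu(k)=\frac\tau n\,b(|k|)^2,\qquad R(k)=\big(1-e^{-\nu(k)}\big)^{1/2}e^{i\ell k^3}.$$
The factor in front of $e^{i\ell k^3}$ is smooth, and it is $O(h^l\sqrt\ell)$ with all its derivatives. By van der Corput's lemma, $\Omega$ and its first two derivatives are $O(h^l)$. By integration by parts, they are $O(h^\infty|y|^{-3})$ for $|y|\geq30\ell$. Their $L^1$ norms are therefore $O(h^l\ell)=o(1)$.

We solve Marchenko's equation by a Neumann series in $L^\infty(0,\infty)$ and differentiate it twice in $y$. This gives
$$|P(y)|+|P'(y)|\leq C\max_{j\leq2}\ \sup_{s\geq2y}|\Omega^{(j)}(s)|,$$
as well as continuity in $\tau$. The left coefficient has the same form as $R$, since $T/\overline T$ has bounded derivatives. Hence $P,P'=O(h^l)$ everywhere, and $P,P'=O(h^\infty|y|^{-3})$ for $|y|\geq15\ell$. Let $\widehat P$ be the product of $P$ with a smooth cutoff supported in $(-20\ell,20\ell)$ and equal to $1$ on $[-15\ell,15\ell]$.

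For $|\Re k|\leq3/2$ and $|\Im k|\leq h$, the transfer matrices of $P$ and $\widehat P$ inside $[-20\ell,20\ell]$ are $O(\ell)$. This follows from \eqref{free} and Gronwall's lemma, since $h^l\ell^2=1$. They differ by $O(h^\infty)$.

For real $k$ with $0<|k|<2$ there is no reflection, and $T=e^{ik\tau f(z)/n}$. So the solution which behaves like $e^{iky}$ at $-\infty$ behaves like $e^{ik(y+\tau f/n)}$ at $+\infty$. Using it for $k$ and $-k$, we find that the transfer matrix of $-1+\widehat P$ over $[-20\ell,20\ell]$ is
$$e^{(40\ell+\tau f(z)/n)\cA}+O(h^\infty)$$
for real $k$ with $h^2\leq|k|\leq3/2$. The error is holomorphic in $k$ and is $O(1/h)$ for $|\Re k|\leq3/2$, $|\Im k|\leq h$. By the two-constants theorem it is $O(h^\infty)$ on $Z$.

Let $P_\tau$ be the sum of $n$ translates of $\widehat P$, placed in disjoint subintervals of $(0,y_1)$ of length $40\ell$. We multiply the transfer matrices and use \eqref{free} to bound the errors.
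\end{proof}

We now deform $W$ so as to compensate for the extra length. For a potential $V$ of class $C^1$ and a number $E$, put
$$\mathcal L_Eg=-\tfrac12g'''+2(V-E)g'+V'g.$$
This operator annihilates products of two solutions at energy $E$. If $\psi''=(V-z)\psi$, a direct differentiation gives
\begin{equation}\label{lenard}
\big(2(E-z)g'+\mathcal L_Eg\big)\psi^2=-\Big(\tfrac12g''\psi^2-g'\psi\psi'+g\psi'^2-(V-z)g\psi^2\Big)'.
\end{equation}

\begin{lemma}\label{flow}
For every $K$ there is a smooth family $W_\tau$, $0\leq\tau\leq\sigma$, with $W_0=W$ and the following properties.

\emph{(i)} We have $W_\tau=-1$ on $[0,y_1+1]$. For $y\leq3/(4h)$,
$$W_\tau(y)=-1+a\,w\Big(\frac{y-y_2+f(-1)\tau}\sigma\Big)+o(a),\qquad|W_\tau'|\leq\frac{Ca}\sigma.$$
For $y\geq3/(4h)$, we have $W_\tau=(1+o(1))W$ and $|W_\tau'|\leq Ch(hy)^{-4}$.

\emph{(ii)} Let $z\in Z$ be non-real or zero, and let $\psi$ be the solution for $W_\tau$. Then
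$$\int_{y_1}^\infty\partial_\tau W_\tau\,\psi^2=f(z)\big(\psi'^2+(z+1)\psi^2\big)(y_1)+O\Big(h^K\int_{y_1}^\infty\frac{|\psi|^2}{(1+hy)^3}\Big).$$
\end{lemma}

\begin{proof}
Let $3\leq E\leq8$ and $V\leq0$. Solve the equation $2gg''-g'^2+4(E-V)g^2=4$ formally, by order in the number of derivatives (cf.~\cite{dikii}). We get $g=\sum_jg_j$, where $g_0=(E-V)^{-1/2}$. Each monomial of $g_j$ is a power of $g_0$ times a product of derivatives of $V$ of total order $2j$. The derivative of the equation is $\mathcal L_Eg=0$, which means that
$$2(V-E)g_j'+V'g_j=\tfrac12g_{j-1}'''.$$
So the partial sum $g_E[V]=g_0+\dots+g_K$ satisfies $\mathcal L_Eg_E[V]=-\frac12g_K'''$. We shall take as many terms as are needed below, and we still call the last one $g_K$.

Put $E=\kappa^2-1$ and $d\mu=\pi^{-1}b(\kappa)^2\kappa\,d\kappa$. Consider the equation
\begin{equation}\label{pde}
\partial_\tau V=2\,\partial_y\int g_E[V]\,d\mu,\qquad V|_{\tau=0}=W.
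\end{equation}
Its right side is $v(V)V'$ plus terms with at least three derivatives, where $v(V)=\int(E-V)^{-3/2}d\mu$. Note that $v(-1)=f(-1)>0$. We solve \eqref{pde} approximately, in two regions.

For $y\leq3/(4h)$ we keep $V=-1$ if $a=0$. Otherwise we put
$$V=-1+a\,u(t,s),\qquad t=\frac{y-y_2+f(-1)\tau}\sigma,\qquad s=\frac\tau\sigma\in[0,1].$$
The equation becomes $\partial_su=\mathcal N$, where $\mathcal N$ is a smooth function of $a$, $\sigma^{-2}$, $u$ and finitely many $t$-derivatives of $u$. It vanishes when $a=\sigma^{-2}=0$, and also where $u$ is locally constant in $t$. So there is a formal solution in powers of $a$ and $\sigma^{-2}$, with first term $w(t)$. The other coefficients are found by successive integrations in $s$, and they are smooth and supported in $0\leq t\leq1$. Both $a$ and $\sigma^{-2}$ are positive powers of $h$. We truncate the series at a high order.

For $y\geq3/(4h)$ we use the variables $x=h(y-y_*)$ and $s=h\tau\leq h^{2l}$. In these variables the equation has coefficients bounded uniformly in $h$, and the initial value is $-(1-a)q_0(x)$. We take the Taylor polynomial in $s$ of the formal solution, to a high order. Every term of the equation contains a derivative of $V$. Hence the coefficients after the first vanish for $x\leq1$ and are $O(x^{-4})$ with all their derivatives.

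The two pieces equal $-1+a$ near $y=3/(4h)$, so they define a smooth family $W_\tau$, which satisfies (i). Each derivative of $W_\tau$ in $y$ gains a positive power of $h$. So, if all the orders are high enough, the error in \eqref{pde} and the function $\mathcal L_Eg_E[W_\tau]$ are both $O(h^K(1+hy)^{-3})$.

Integrate \eqref{lenard} over $[y_1,\infty)$ with $g=g_E[W_\tau]$. There is no boundary term at infinity, and $g=1/\kappa$ near $y_1$. Thus
$$2(E-z)\int_{y_1}^\infty g'\psi^2=\frac1\kappa\big(\psi'^2+(z+1)\psi^2\big)(y_1)-\int_{y_1}^\infty(\mathcal L_Eg)\,\psi^2.$$
Dividing by $E-z$ and integrating against $\mu$ gives (ii).
\end{proof}

The family we shall use is
$$V_\tau=W_\tau+P_\tau,\qquad0\leq\tau\leq\sigma.$$

\subsection{An estimate of the eigenvalues and characteristic values}

Let $\lambda_1,\dots,\lambda_N$ be the negative Dirichlet eigenvalues of $-d^2/dy^2+W$, and let $C_j$ be their characteristic values. We have $N\leq C/h$ and $\lambda_j>-1$.

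\begin{lemma}\label{gaps}
We have $C_j\geq h^{25}$. Each $\lambda_j$ is at distance at least $h^{25}$ from the rest of the Dirichlet spectrum and from the Neumann spectrum.
\end{lemma}

\begin{proof}
Let $\psi$ be the real decaying solution at energy $-\xi^2$, where $0<\xi\leq1$. Normalize it by $(\psi(0),\psi'(0))=(\sin\vartheta,\cos\vartheta)$. The function $\psi'^2-(\xi^2+W)\psi^2$ has derivative $-W'\psi^2\leq0$, and it is at most $1$ at the origin. Hence $|\psi'|\leq1$ where $W\leq-\xi^2$. Beyond that region $|\psi'|$ decreases, by convexity. So $|\psi(y)|\leq1+y$ everywhere.

Put $Y=h^{-4}$. Since $\int_Y^\infty y|W|\leq Ch$, Volterra's equation shows that $\psi$ is a multiple of $e^{-\xi y}(1+O(h))$ on $[Y,\infty)$. Therefore
$$\int_0^\infty\psi^2\leq Ch^{-12}\xi^{-1},\qquad\Big|\frac{d\vartheta}{d\xi}\Big|=2\xi\int_0^\infty\psi^2\leq Ch^{-12}.$$
The Dirichlet eigenvalues correspond to $\vartheta\in\pi\mathbb Z$ and the Neumann eigenvalues to $\vartheta\in\frac\pi2+\pi\mathbb Z$. The angle is monotone and continuous up to $\xi=0$, where it lies in $\frac\pi2+\pi\mathbb Z$ by \eqref{tuning}. So each $\xi_j=\sqrt{-\lambda_j}$ is at distance at least $ch^{12}$ from $0$ and from the other values of $\xi$ of either kind. This gives gaps of size $ch^{24}$ in energy, and $C_j=1/\int\psi^2\geq ch^{24}$.
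\end{proof}

We shall use the following remark. If $|V|\leq2$, then $m(i)$ and $\int d\rho/(1+\lambda^2)$ are bounded. Hence, for $|z|\leq2$ and $0<\gamma\leq1$,
\begin{equation}\label{regular}
m(z)=\int_{|\lambda-z|<\gamma}\frac{d\rho(\lambda)}{\lambda-z}+O(1/\gamma).
\end{equation}

\begin{proposition}\label{close}
Let $K'\geq1$ be given. If $K$ is large enough, then $V_\sigma$ has exactly $N$ negative eigenvalues $\lambda_j^*$, with characteristic values $C_j^*$, and
$$|\lambda_j^*-\lambda_j|+|C_j^*-C_j|\leq h^{K'}.$$
\end{proposition}

\begin{proof}
Put $\eta=h^{K'+51}$. Let $z$ be either $0$ or one of the points $z_j=\lambda_j+i\eta$; they all lie in $Z$. Let $\Psi_\tau=(\psi,\psi')(y_1)$, where $\psi$ is the solution for $W_\tau$. We claim that
\begin{equation}\label{weighted}
\int_{y_1}^\infty\frac{|\psi|^2}{(1+hy)^3}\leq\frac{h^{-C}}\eta|\Psi_\tau|^2.
\end{equation}
For $z=z_j$ this follows from Green's formula. For $z=0$, the logarithmic derivative of $\psi'^2+|W_\tau|\psi^2$ is bounded by $|W_\tau'/W_\tau|$. By Lemma~\ref{flow}(i), the integral of this quotient over $[y_1,Y]$ is at most $C\ln(1/h)$, where $Y=h^{-4}$. So $|\psi|\leq h^{-C}|\Psi_\tau|$ on $[y_1,Y]$. Beyond $Y$ we have $\psi=1+O(h)$. This proves \eqref{weighted}.

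Differentiating the equation in $\tau$ gives
$$\det(\Psi_\tau,\partial_\tau\Psi_\tau)=-\int_{y_1}^\infty\partial_\tau W_\tau\,\psi^2.$$
We also have $\det(\Psi_\tau,\cA\Psi_\tau)=-(\psi'^2+(z+1)\psi^2)(y_1)$. Put $\Phi_\tau=e^{-(y_1+\tau f(z))\cA}\Psi_\tau$. By Lemma~\ref{flow}(ii), \eqref{weighted} and \eqref{free},
$$\frac{|\det(\Phi_\tau,\partial_\tau\Phi_\tau)|}{|\Phi_\tau|^2}\leq\frac{h^{K-C}}\eta.$$
The left side is the speed of the line $\C\Phi_\tau$ in the projective line. By Lemma~\ref{packets}, $\Phi_\tau$ is the Cauchy datum at $0$ of the solution for $V_\tau$, up to a relative error $O(h^\infty)$. Consequently, for all $\tau$, the points $[\psi(0):\psi'(0)]$ of $V_\tau$ and of $W$ are at distance at most $h^{K-C}/\eta$.

Take first $z=0$. By \eqref{tuning}, $\psi(0)\neq0$ for every $V_\tau$. So the number of zeros of $\psi$ in $(0,\infty)$ does not depend on $\tau$. By Sturm's theorem it is the number of negative eigenvalues. Thus $V_\sigma$ has exactly $N$ of them.

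Take now $z=z_j$. The Weyl function of $W$ is $O(1/\eta)$ there. For large $K$, the Weyl function $m^*$ of $V_\sigma$ therefore differs from it by at most $1$. By \eqref{regular} and Lemma~\ref{gaps},
$$m^*(z_j)=\frac{iC_j}\eta+O(h^{-25}),\qquad|m^*(z_j)|\geq\frac{h^{25}}{2\eta}.$$
By \eqref{regular}, $V_\sigma$ must have spectrum within $C\eta h^{-25}$ of $\lambda_j$. These $N$ neighborhoods are disjoint and lie in the negative axis. So each contains exactly one eigenvalue $\lambda_j^*$, and there are no others. Applying \eqref{regular} once more,
$$C_j^*=(\lambda_j^*-\lambda_j-i\eta)\Big(\frac{iC_j}\eta+O(h^{-25})\Big).$$
The real part gives $C_j^*=C_j+O(\eta h^{-50})$.
\end{proof}

\subsection{End of the proof of the theorem}

The data of $V_\sigma$ and $W$ are so far only close. We make them equal by a very small change of $W$. Let $\mathcal X$ be the space of real $C^1$ functions on $\R^+$ with finite norm
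$$\|V\|_{\mathcal X}=\sup_{y\geq0}\big((1+hy)^3|V(y)|+|V'(y)|\big).$$

\begin{proposition}\label{correct}
There is an integer $K'$, independent of $h$, with the following property. If real numbers $\lambda_j^*,C_j^*$ satisfy $|\lambda_j^*-\lambda_j|+|C_j^*-C_j|\leq h^{K'}$ for $j\leq N$, then they are exactly the negative spectral data of a potential $\widetilde W$ with $\|\widetilde W-W\|_{\mathcal X}\leq h^{100}$.
\end{proposition}

\begin{proof}
Let $V$ lie in the ball $\|V-W\|_{\mathcal X}<h^{100}$. By perturbation theory it has simple eigenvalues $\lambda_j(V)$ near the $\lambda_j$, and no other spectrum below $-h^{25}/2$. These eigenvalues and their characteristic values $C_j(V)$ depend analytically on $V$. They satisfy Lemma~\ref{gaps} with $h^{25}/2$ in place of $h^{25}$.

At the energy $\lambda_j(V)=-\xi^2$, consider the two products
$$g=\theta\varphi\qquad\text{and}\qquad g=\phi_j^2.$$
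We first show that $\|g'\|_{\mathcal X}\leq h^{-C}$ in both cases.

At this energy $\varphi$ decays, so the Neumann resolvent has kernel $-\theta(s)\varphi(s')$ for $s\leq s'$. Its restriction to $[y-1,y]\times[y,y+1]$ has rank one and norm $O(h^{-25})$. Hence
$$(|\theta|+|\theta'|)(|\varphi|+|\varphi'|)\leq Ch^{-25}$$
at every $y\geq1$, and trivially for $y\leq1$. Also $\phi_j$ and $\phi_j'$ are bounded. In both cases $g,g',g''$ are therefore $O(h^{-25})$. The equation $\mathcal L_{\lambda_j(V)}g=0$ can be written
$$(g')''-4\xi^2g'=2(Vg)'+2Vg'.$$
We solve it for $g'$ with the Dirichlet Green function of $-d^2/dy^2+4\xi^2$. This kernel and its first derivatives are $O(\xi^{-1}e^{-2\xi|y-s|})$, and $\xi\geq h^{13}$. We obtain $|g'|\leq h^{-C}(1+hy)^{-3}$, as claimed. The resolvents depend analytically on $V$. So the same estimates, applied to differences, show that $V\mapsto g'$ is locally Lipschitz with values in $\mathcal X$.

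A variation $\dot V$ changes the Weyl function by $\dot m=-\int_0^\infty\dot V\psi^2$. For $\dot V=2g'$ we compute this by \eqref{lenard}. Since $g(0)=0$, we get
$$\dot m(z)=\frac{g'(0)m(z)-\frac12g''(0)}{\lambda_j(V)-z}.$$
Consequently the vector field
\begin{equation}\label{field}
\dot V=2\sum_{j=1}^N\Big(\alpha_j\,(\theta\varphi)(\cdot,\lambda_j(V))+\beta_j\,\phi_j^2\Big)'
\end{equation}
gives
\begin{equation}\label{mdot}
\dot m(z)=\sum_{j=1}^N\frac{\alpha_jm(z)-\beta_jC_j(V)}{\lambda_j(V)-z}.
\end{equation}
Let $\mu_j(V)$ be the constant term of the Laurent series of $m$ at $\lambda_j(V)$. It is $O(h^{-25})$ by \eqref{regular}. Comparing the polar parts in \eqref{mdot}, with all quantities evaluated at $V$, we find
$$\dot\lambda_j=-\alpha_j,\qquad\dot C_j=\alpha_j\mu_j-\beta_jC_j+C_j\sum_{i\neq j}\frac{\alpha_i}{\lambda_i-\lambda_j}.$$

We choose $\alpha_j$ and then $\beta_j(V)$ so that $\dot\lambda_j$ and $\dot C_j$ are the constants $\lambda_j^*-\lambda_j(W)$ and $C_j^*-C_j(W)$. The field \eqref{field} is then locally Lipschitz in the ball, and its norm is at most $h^{K'-C}$. If $K'>C+101$, its trajectory from $W$ exists up to time $1$ and stays in the ball. Its endpoint $\widetilde W$ has the prescribed eigenvalues and characteristic values.

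Finally, no eigenvalue has appeared in $(-h^{25}/2,0)$. Along the trajectory, $m(z)$ solves the linear equation \eqref{mdot}. The coefficients and the initial value of this equation are holomorphic near that interval, so the same is true of $m$ at time $1$.
\end{proof}

We can now finish the proof of Theorem~\ref{lower}. Choose $K'$ by Proposition~\ref{correct}, then $K$ by Proposition~\ref{close}. The potentials $V_\sigma$ and $\widetilde W$ have exactly the same negative spectral data. So the functions
$$Q_1(x)=-V_\sigma(\omega x),\qquad Q_2(x)=-\widetilde W(\omega x)$$
satisfy $S_\omega(Q_1)=S_\omega(Q_2)$.

Both are comparable to $(1+x)^{-3}$. A function of $y$ which is $O(\beta)$, and whose derivative is $O(\beta/s)$, has $l$-H\"older constant $O(\beta(hs)^{-l})$ in the variable $x$. We apply this in three places:
\begin{itemize}
\item to $P_\sigma$ and to $\widetilde W-W$, with $\beta=h^l$ and $s=1$;
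\item to the steps, with $\beta=a$ and $s=\sigma$, where $a=(h\sigma)^l$ if $l<1/2$;
\item to the tails, with $\beta=1$ and $s=1/h$.
\end{itemize}
It follows that $Q_1,Q_2\in\cQ_l$ for $M\geq M_0(l)$.

By Lemma~\ref{packets},
$$\Big|\int_0^{1/4}(Q_1-Q_2)\Big|=h\Big|\int P_\sigma\Big|+O(h^{100})\geq ch^{2l}.$$
If $l<1/2$, Lemma~\ref{flow}(i) also gives
$$\max_{[0,1]}|Q_1-Q_2|\geq a\Big(\max_t|w(t+f(-1))-w(t)|-o(1)\Big)\geq ch^{2l^2}.$$
These are the two remaining cases.\qed

\section{Application to the inverse problem}\label{application}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Delta_\omega$ be the supremum of $\|Q_1-Q_2\|_{C[0,X]}$ over the pairs in $\cQ_l$ with the same data. A method gives the same answer for both members of such a pair, so $D_\omega(\cQ_l)\geq\Delta_\omega/2$. The method which returns any element of $\cQ_l$ having the given data shows that $D_\omega(\cQ_l)\leq\Delta_\omega$. The same holds for primitives.

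We bound $\Delta_\omega$ from above by Theorem~\ref{upper}, applied with $X'=X+1$ and with $M(X+2)^3$ in place of $M$. We bound it from below by Theorem~\ref{lower}.
\end{proof}

The proof shows that every potential of the class which fits the data is an approximation of optimal order, for $Q$ and for its primitive at once. In particular the different wells of $Q$, and the tunnelling between them, play no role in the order of the error.

The question was first asked for formulas which are analytic in the data. This restriction costs nothing.

\begin{corollary}\label{polynomial}
Under the hypotheses of Theorem~\ref{main}, for every large $\omega$ there is a polynomial $\Pi_\omega$ in the variables $\xi_j^2$ and $\xi_j^2C_j$, with coefficients in $C[0,X]$, such that
$$\sup_{Q\in\cQ_l}\|Q-\Pi_\omega(\mathbf s(Q))\|_{C[0,X]}\leq C\omega^{-\min(l,2l^2)}.$$
The same holds for primitives, with the order $\omega^{-\min(l+1,2l)}$.
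\end{corollary}

\begin{proof}
The class $\cQ_l$ is compact for the uniform norm, and the map $\mathbf s$ of \eqref{code} is continuous. For each point $p$ of its image choose $Q_p$ with $\mathbf s(Q_p)=p$. By compactness, $p$ has a neighborhood $O_p$ such that $\mathbf s(Q)\in O_p$ implies $\|Q-Q_p\|_{C[0,X]}\leq2\Delta_\omega$. Take a finite partition of unity $(\chi_i)$ on the image, subordinate to sets $O_{p_i}$. The formula $\sum_i\chi_i(\mathbf s(Q))Q_{p_i}$ has error at most $2\Delta_\omega$. Approximating the $\chi_i$ by polynomials gives an error at most $3\Delta_\omega$. The proof for primitives is the same.
\end{proof}

\section{Other questions}\label{other}

Theorem~\ref{main} measures the information contained in the bound states. It does not say how to extract it efficiently. Corollary~\ref{polynomial} gives no bound on the degree of $\Pi_\omega$, and the constant in Theorem~\ref{upper} comes from compactness arguments. We do not know whether the formulas of Henkin and Novikova, or a modification of them, reach the optimal order.

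The data are also assumed to be exact. When $Q$ is not monotone, some characteristic values are exponentially small and some eigenvalues may be exponentially close. A version with noise would have to say in what sense such quantities are measured.

Finally, the positivity of $Q$ on $[0,X']$ is used in Proposition~\ref{phase}, to separate the interval $J$ from the unknown part of the spectrum. We have not treated potentials which vanish or change sign. For the same reason our proof does not cover the problem of Lax and Levermore on the whole line, where the data are normalized at infinity.

\begin{thebibliography}{99}

\bibitem{calogero} F. Calogero, Upper and lower limits for the number of bound states in a given central potential, \emph{Comm. Math. Phys.} 1 (1965), 80--88.

\bibitem{deiftkillip} P. Deift and R. Killip, On the absolutely continuous spectrum of one-dimensional Schr\"odinger operators with square summable potentials, \emph{Comm. Math. Phys.} 203 (1999), 341--347.

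\bibitem{deifttrubowitz} P. Deift and E. Trubowitz, Inverse scattering on the line, \emph{Comm. Pure Appl. Math.} 32 (1979), 121--251.

\bibitem{denisov} S. A. Denisov, On a conjecture by Y. Last, arXiv:0908.3681.

\bibitem{devore} R. DeVore, R. Howard and C. Micchelli, Optimal nonlinear approximation, \emph{Manuscripta Math.} 63 (1989), 469--478.

\bibitem{domar} Y. Domar, On the existence of a largest subharmonic minorant of a given function, \emph{Ark. Mat.} 3 (1957), 429--440.

\bibitem{dikii} I. M. Gelfand and L. A. Dikii, Asymptotic behaviour of the resolvent of Sturm--Liouville equations and the algebra of the Korteweg--de Vries equations, \emph{Russian Math. Surveys} 30:5 (1975), 77--113.

\bibitem{gelfand} I. M. Gelfand and B. M. Levitan, On the determination of a differential equation from its spectral function, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 15 (1951), 309--360.

\bibitem{gonchar} A. A. Gonchar, N. N. Novikova and G. M. Henkin, Multipoint Pad\'e approximants in the inverse Sturm--Liouville problem, \emph{Math. USSR-Sb.} 73 (1992), 479--489.

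\bibitem{helffer} B. Helffer and J. Sj\"ostrand, \'Equation de Schr\"odinger avec champ magn\'etique et \'equation de Harper, in \emph{Schr\"odinger operators}, Lecture Notes in Phys. 345, Springer, 1989, 118--197.

\bibitem{henkin} G. M. Henkin and N. N. Novikova, The reconstruction of the attracting potential in the Sturm--Liouville equation through characteristics of negative discrete spectrum, \emph{Stud. Appl. Math.} 97 (1996), 17--52.

\bibitem{irigoyen1} A. Irigoyen, R\'esultat n\'egatif en th\'eorie d'approximation de compacts fonctionnels par des vari\'et\'es analytiques et application \`a un probl\`eme inverse, arXiv preprint, January 2006.

\bibitem{irigoyen2} A. Irigoyen, Application of approximation theory by nonlinear manifolds in Sturm--Liouville inverse problems, arXiv:math-ph/0605050.

\bibitem{lax} P. D. Lax and C. D. Levermore, The small dispersion limit of the Korteweg--de Vries equation I, \emph{Comm. Pure Appl. Math.} 36 (1983), 253--290.

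\bibitem{marchenko} V. A. Marchenko, \emph{Sturm--Liouville operators and applications}, Birkh\"auser, 1986.

\bibitem{poschel} J. P\"oschel and E. Trubowitz, \emph{Inverse spectral theory}, Academic Press, 1987.

\bibitem{savchuk} A. M. Savchuk, Reconstruction of the potential of the Sturm--Liouville operator from a finite set of eigenvalues and normalizing constants, \emph{Mat. Zametki} 99 (2016), 715--731.

\end{thebibliography}

\end{document}
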